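\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{R}^{N\times n}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Pot}{\mathbf{I}^{f}_{1,m}}

\title[A short proof of partial regularity via potentials]{Singular quasiconvex integrals and nonlinear potentials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
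\subjclass[2020]{35B65, 31C45, 49N60}
\keywords{Quasiconvexity, $(p,q)$-growth, relaxed minimizers, nonlinear potentials, partial regularity.}

\begin{document}

\begin{abstract}
We give a short proof of the partial regularity criteria of De Filippis and Stroffolini for relaxed minimizers of singular quasiconvex integrals with $(p,q)$-growth. It consists of one Caccioppoli inequality, one blow-up and one summation, and it covers the larger range $q<\min\{np/(n-1),p+1\}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and consider the functional
\[
W^{1,p}(\Omega,\R^N)\ni w\mapsto \mathcal F(w;\Omega):=\int_\Omega[F(Dw)-f\cdot w]\dx .
\]
The integrand $F$ is strictly quasiconvex, behaves near the origin like $|z|^p$ with $1<p<2$, and satisfies $|z|^p\lesssim F(z)\lesssim 1+|z|^q$. Following Marcellini \cite{ma}, one minimizes the Lebesgue-Serrin-Marcellini extension of $\mathcal F$. On an open set $U\subset\Omega$ this is
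\begin{equation}\label{exfun}
\bar{\mathcal F}(w;U):=\bar{\mathcal F}_0(w;U)-\int_U f\cdot w\dx,\qquad
\bar{\mathcal F}_0(w;U):=\inf\liminf_{j\to\infty}\int_U F(Dw_j)\dx,
\end{equation}
where the infimum runs over all sequences in $W^{1,q}_{\loc}(U,\R^N)\cap W^{1,p}(U,\R^N)$ that converge to $w$ weakly in $W^{1,p}(U,\R^N)$. De Filippis and Stroffolini \cite{ds} proved that local minimizers of \eqref{exfun} have a continuous gradient on an open set of full measure, provided that the potential
\[
\Pot(x,\rr):=\int_0^\rr\Big(s^m\fint_{B_s(x)}|f|^m\dd y\Big)^{1/m}\frac{{\rm d}s}{s}
\]
tends to zero locally uniformly as $\rr\to0$. The purpose of this paper is to prove their results by a much shorter argument.

Three lines of work meet in this statement. The first concerns the forcing term. The condition on $\Pot$ holds when $f$ belongs to the Lorentz space $L(n,1)$, which is the borderline assumption for gradient continuity already for the Poisson equation \cite{st,ci}. Potentials were brought into partial regularity by Kuusi and Mingione \cite{km}, and by Byun and Youn \cite{by} for subquadratic systems. The second is partial regularity under quasiconvexity. It began with Evans \cite{ev}, and was extended to subquadratic growth in \cite{cfm} and to degenerate and singular integrands in \cite{dm1}. The third is relaxation under $(p,q)$-growth. Here the measure representation of Fonseca and Mal\'y \cite{fm} underlies Schmidt's regularity theory \cite{s1,s2}. Gmeineder and Kristensen \cite{gk} later dispensed with that representation and reached the range $q<\min\{np/(n-1),p+1\}$, for smooth nondegenerate integrands and $f\equiv0$. The three lines were first combined by De Filippis \cite{df} for $p\ge2$; see also \cite{pi}.

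We use the same notion of minimizer as \cite{ds}.

\begin{definition}\label{d1}
A map $u\in W^{1,p}(\Omega,\R^N)$ is a local minimizer of \eqref{exfun} if each point of $\Omega$ has an open neighborhood $U\Subset\Omega$ such that $\bar{\mathcal F}(u;U)<\infty$ and $\bar{\mathcal F}(u;U)\le\bar{\mathcal F}(w;U)$ whenever $w\in W^{1,p}(U,\R^N)$ and $\operatorname{supp}(u-w)\Subset U$.
\end{definition}

We call a ball \emph{admissible} if it is compactly contained in such a set $U$, and we let $d_x>0$ be the supremum of the radii of the admissible balls centered at $x$. If $u$ is minimal on every $U\Subset\Omega$, then $d_x=\operatorname{dist}(x,\partial\Omega)$, which is the meaning of this symbol in \cite{ds}. The restriction to admissible balls is implicit there as well, since the Caccioppoli inequality in \cite[Section 3]{ds} uses minimality on the ball at hand. We write
\[
V_p(z):=|z|^{(p-2)/2}z,\qquad \mf F(u;B):=\Big(\fint_B|V_p(Du)-(V_p(Du))_B|^2\dx\Big)^{1/2}.
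\]
The remaining notation and the assumptions are in Section \ref{pre}. The main theorem is the following.

\begin{theorem}\label{t1}
Assume \eqref{assf}--\eqref{f}, let $u$ be a local minimizer of \eqref{exfun}, and suppose that
\begin{equation}\label{unif}
\lim_{\rr\to0}\Pot(x,\rr)=0\qquad\text{locally uniformly in }x\in\Omega .
\end{equation}
Then $V_p(Du)$ and $Du$ are continuous on an open set $\Omega_u\subset\Omega$ with $|\Omega\setminus\Omega_u|=0$, namely
\[
\Omega_u=\big\{x_0\in\Omega:\ |(V_p(Du))_{B_\rr(x_0)}|<M\ \text{and}\ \mf F(u;B_\rr(x_0))<\tilde\eps\ \text{for some}\ M>0,\ \rr\in(0,\tilde\rr]\big\}.
\]
Here $\tilde\eps\equiv\tilde\eps(\data,M)$ is the number in Theorem \ref{t2}, and $\tilde\rr\in(0,d_{x_0})$ is any radius with $\Pot(x_0,\tilde\rr)<\tilde\eps$.
\end{theorem}

It follows from a pointwise estimate in terms of
\[
\mf N(x_0;\sigma):=\mf F(u;B_\sigma(x_0))+|(V_p(Du))_{B_\sigma(x_0)}|^{\frac{2-p}{p}}\,\Pot(x_0,\sigma)+\Pot(x_0,\sigma)^{\frac{p}{2(p-1)}} .
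\]
As in \cite{ds}, Lebesgue points are understood in the $L^2$ sense for $V_p(Du)$ and in the $L^p$ sense for $Du$.

\begin{theorem}\label{t2}
Assume \eqref{assf}--\eqref{f} and let $u$ be a local minimizer of \eqref{exfun}. For every $M>0$ there are $\tilde\eps\in(0,1)$ and $c\ge1$, depending only on $(\data,M)$, with the following property. If $x_0\in\Omega$ and $\rr\in(0,d_{x_0})$ satisfy
\begin{equation}\label{small}
|(V_p(Du))_{B_\rr(x_0)}|<M,\qquad \mf F(u;B_\rr(x_0))<\tilde\eps,\qquad \Pot(x_0,\rr)<\tilde\eps,
\end{equation}
then the limit $Du(x_0):=\lim_{s\to0}(Du)_{B_s(x_0)}$ exists, $\lim_{s\to0}(V_p(Du))_{B_s(x_0)}=V_p(Du(x_0))$, and
\begin{align}
|V_p(Du(x_0))-(V_p(Du))_{B_\sigma(x_0)}|&\le c\,\mf N(x_0;\sigma),\label{oscV}\\
|Du(x_0)-(Du)_{B_\sigma(x_0)}|&\le c\,\mf N(x_0;\sigma)^{2/p}+c\,|(Du)_{B_\sigma(x_0)}|^{(2-p)/2}\,\mf N(x_0;\sigma)\label{oscD}
\end{align}
for all $\sigma\in(0,\rr]$. Moreover, a point with $\Pot(x_0,1)<\infty$ is a Lebesgue point of $V_p(Du)$, or equivalently of $Du$, if and only if \eqref{small} holds for some $M>0$ and $\rr\in(0,d_{x_0})$.
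\end{theorem}

The function space criteria are a consequence.

\begin{theorem}\label{t3}
Assume \eqref{assf}--\eqref{f} and let $u$ be a local minimizer of \eqref{exfun}. If $f\in L(n,1)$, then \eqref{unif} holds, and so do the conclusions of Theorem \ref{t1}. If $f\in L^d$ with $d>n$, then in addition $Du$ and $V_p(Du)$ belong to $C^{0,\tilde\alpha}_{\loc}(\Omega_u,\Mat)$, with $\tilde\alpha\equiv\tilde\alpha(n,N,p,d)>0$.
\end{theorem}

These statements contain Theorems 1--3 of \cite{ds}. There it is assumed that $q/p<1+1/(2n)$, which implies our condition \eqref{pq}, and both $\mf N$ and the smallness condition carry a further term $(\Pot)^{q/(2(p-1))}$. For example, with $n=N=q=2$, the integrand $|z|^p+\sqrt{1+(\det z)^2}$ is now covered for every $p\in(1,2)$ rather than for $p\in(8/5,2)$.

The proof has three steps.

\emph{The Caccioppoli inequality} (Section \ref{cacsec}). All we use about $\bar{\mathcal F}$ is that $u$ is a weak limit of almost minimizers in $W^{1,q}$. We compare these with one explicit map, built with the smoothing operator of Fonseca and Mal\'y \cite{fm}. Working with approximating sequences on well-chosen spheres is an idea of Gmeineder and Kristensen \cite{gk}. We need no measure representation, no additivity or quasiconvexity of $\bar{\mathcal F}$, and no hole filling. The Euler-Lagrange system comes out as a corollary.

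\emph{The blow-up} (Section \ref{blowsec}). A single compactness argument, in the tradition of \cite{ev,eg}, replaces the two harmonic approximation lemmas of \cite{ds}. We let the ratio between consecutive scales depend on the ball. Then only qualitative regularity of the limit map is needed, and we obtain one decay inequality that is valid in both the singular and the nonsingular regime.

\emph{The summation} (Section \ref{sumsec}). Since there is only one inequality, there is no change of regime to follow. We sum over the scales and absorb the gradient averages by Young's inequality, a device familiar from subquadratic potential estimates \cite{dm2}. This short computation replaces the blocks and chains, the exit time arguments, the $VMO$ step and the alternative between large and small gradients in \cite[Sections 6--7]{ds}.

No lemma of \cite{ds,df,gk,s1,s2} is used. The only regularity theorems we quote are the classical statements (R1) and (R2) below.

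\section{Preliminaries}\label{pre}

\subsection{Notation}
We set $\data:=(n,N,p,q,m,\lambda,\Lambda,F)$ and $p':=p/(p-1)>2$. Constants $c$ may change from line to line and never depend on $u$ or $f$. The average of $g$ on a ball $B$ is $(g)_B=\fint_Bg\dx$. We extend $f$ by zero outside $\Omega$. For a ball $B$ of radius $r$, a matrix $z$ and $t\ge0$, let
\[
\mf S(B):=r\Big(\fint_B|f|^m\dx\Big)^{1/m},\qquad \mf R(z;B):=|z|^{2-p}\mf S(B)^2+\mf S(B)^{p'},\qquad \mf K(t):=t+t^{q/p}.
\]
Replacing $u$ and $f$ by $u(x_0+rx)/r$ and $rf(x_0+rx)$ preserves minimality, $\mf S$, and all averages of functions of $Du$. This is how we rescale $B_r(x_0)$ to $B_1=B_1(0)$.

\subsection{Tools for $p$-Laplacian type problems}
For $a,t\ge0$ let $\phi_a(t):=(a+t)^{p-2}t^2$, a shifted power in the sense of \cite{de}. It is increasing, and it is convex because
\[
\phi_a''(t)=(a+t)^{p-4}\big[p(p-1)t^2+4(p-1)at+2a^2\big].
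\]
The definition gives $\phi_a(t)\le t^p$ and, for $s\ge0$,
\begin{equation}\label{hom}
\min\{s^p,s^2\}\phi_a(t)\le\phi_a(st)\le\max\{s^p,s^2\}\phi_a(t).
\end{equation}
We shall use the elementary inequalities \cite[Lemmas 2.1 and 2.2]{af}
\begin{equation}\label{V}
|V_p(z+\xi)-V_p(z)|^2\approx\phi_{|z|}(|\xi|),\qquad \int_0^1|z+s\xi|^{p-2}\dd s\le c(|z|+|\xi|)^{p-2}.
\end{equation}
Distinguishing $t\ge a$ from $t<a$, we find $t\le c\phi_a(t)^{1/p}+ca^{(2-p)/2}\phi_a(t)^{1/2}$. By H\"older's inequality, every $g\ge0$ therefore satisfies
\begin{equation}\label{Lp}
\Big(\fint_Bg^p\dx\Big)^{1/p}\le c\Big(\fint_B\phi_a(g)\dx\Big)^{1/p}+ca^{\frac{2-p}2}\Big(\fint_B\phi_a(g)\dx\Big)^{1/2}.
\end{equation}
Young's inequality then gives, for every $\delta>0$,
\begin{equation}\label{young}
\mf S(B)\Big(\fint_Bg^p\dx\Big)^{1/p}\le\delta\fint_B\phi_{|z|}(g)\dx+c_\delta\,\mf R(z;B).
\end{equation}
Besides $\mf F$ we use the excess
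\[
\mf E(w,z;B):=\fint_B\phi_{|z|}(|Dw-z|)\dx .
\]
By \eqref{V}, and since the average minimizes the $L^2$ distance,
\begin{equation}\label{EF}
\mf F(w;B)^2\le c\,\mf E(w,z;B)\ \text{ for all }z,\qquad \mf F(w;B)^2\approx\mf E(w,z;B)\ \text{ if }V_p(z)=(V_p(Dw))_B .
\end{equation}
For concentric balls $B_s\subset B_r$ we have
\begin{equation}\label{scale}
\mf F(w;B_s)+|(V_p(Dw))_{B_s}-(V_p(Dw))_{B_r}|\le2(r/s)^{n/2}\mf F(w;B_r).
\end{equation}
The two regularity theorems we need are the following.
\begin{itemize}
\item[(R1)] There is $\alpha\equiv\alpha(n,N,p)\in(0,1)$ such that every weak solution $w\in W^{1,p}(B_1,\R^N)$ of $\operatorname{div}(|Dw|^{p-2}Dw)=0$ has $Dw\in C^{0,\alpha}_{\loc}(B_1)$. This is the subquadratic version \cite{to,af} of Uhlenbeck's theorem \cite{uh}.
\item[(R2)] If $\mathcal A$ is a constant bilinear form that is positive on rank-one matrices, then every distributional solution $w\in W^{1,1}(B_1,\R^N)$ of $\operatorname{div}(\mathcal ADw)=0$ is smooth. This is Weyl's lemma; see \cite{cfm}.
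\end{itemize}
The next observation will be applied twice.

\begin{lemma}\label{conv}
Let $\{g_k\}$ be bounded in $L^p(B)$ and let $g\in L^p(B)$. If
\[
\liminf_{r\to0}\,\limsup_{k\to\infty}\fint_{B_r(y)}|g_k-g(y)|\dx=0\qquad\text{for a.e. }y\in B,
\]
then $g_k\to g$ in $L^1(B)$.
\end{lemma}

\begin{proof}
Let $\omega\ge0$ be the weak $L^p$ limit of a subsequence of $|g_k-g|$. Then
\[
\fint_{B_r(y)}\omega\dx\le\limsup_{k\to\infty}\fint_{B_r(y)}|g_k-g(y)|\dx+\fint_{B_r(y)}|g-g(y)|\dx,
\]
so $\omega=0$ a.e. by Lebesgue's theorem. Hence $|g_k-g|\rightharpoonup0$, and we test with the constant $1$.
\end{proof}

\subsection{Structural assumptions}
With constants $\lambda>0$ and $\Lambda\ge1$, we assume that
\begin{gather}
F\in C^1(\Mat)\cap C^2(\Mat\setminus\{0\}),\qquad \Lambda^{-1}|z|^p\le F(z)\le\Lambda(1+|z|^q),\label{assf}\\
1<p<2,\qquad p\le q<\min\Big\{\frac{np}{n-1},\,p+1\Big\},\label{pq}\\
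\int_B[F(z+D\varphi)-F(z)]\dx\ge\lambda\int_B(|z|^2+|D\varphi|^2)^{\frac{p-2}2}|D\varphi|^2\dx,\label{sqc}\\
|\partial^2F(z)-\partial^2(|z|^p)|=o(|z|^{p-2})\quad\text{as }z\to0,\label{asy}\\
f\in L^m(\Omega,\R^N),\qquad (p^*)'<m<n,\qquad p^*:=np/(n-p).\label{f}
\end{gather}
Condition \eqref{sqc} is required for all balls $B$, all $z\in\Mat$ and all $\varphi\in C^\infty_c(B,\R^N)$. By density and \eqref{assf} it extends to $\varphi\in W^{1,q}_0(B,\R^N)$, and its right-hand side is at least $\lambda\int_B\phi_{|z|}(|D\varphi|)\dx$. Two standard consequences of \eqref{assf} and \eqref{sqc} are \cite[Chapter 5]{giu}
\begin{equation}\label{LH}
|\partial F(z)|\le c(1+|z|^{q-1}),\qquad \partial^2F(z)\langle\xi,\xi\rangle\ge2\lambda|z|^{p-2}|\xi|^2\quad\text{if }z\ne0,\ \operatorname{rank}\xi=1 .
\end{equation}
For $|z|\le L$ and all $\xi\in\Mat$ we have, with $c\equiv c(\data,L)$,
\begin{align}
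|\partial F(z+\xi)-\partial F(z)|\,|\xi|&\le c\,\phi_{|z|}(|\xi|)(1+|\xi|)^{q-p},\label{G1}\\
|F(z+\xi)-F(z)-\langle\partial F(z),\xi\rangle|&\le c\,\mf K(\phi_{|z|}(|\xi|)).\label{G2}
\end{align}
Indeed, \eqref{asy} and continuity give $|\partial^2F(w)|\le c|w|^{p-2}$ for $0<|w|\le L+1$, so for $|\xi|\le1$ the bound \eqref{G1} follows from $\eqref{V}_2$. For $|\xi|\ge1$ it follows from $\eqref{LH}_1$, since then $\phi_{|z|}(|\xi|)\approx|\xi|^p$. Integrating \eqref{G1} along the segment from $0$ to $\xi$ yields \eqref{G2}.

From now on \eqref{assf}--\eqref{f} are in force and $u$ is a local minimizer of \eqref{exfun}.

\subsection{The Lebesgue-Serrin-Marcellini extension}
The definition of $\bar{\mathcal F}$ enters the proof only through the next lemma.

\begin{lemma}\label{approx}
Let $B$ be an admissible ball. There are maps $u_j\in W^{1,q}(B,\R^N)$ such that $u_j\rightharpoonup u$ in $W^{1,p}(B,\R^N)$ and
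\begin{equation}\label{amin}
\int_BF(Du_j)\dx\le\int_B[F(Du_j+D\varphi)-f\cdot\varphi]\dx+\frac1j\qquad\text{for all }\varphi\in W^{1,q}_0(B,\R^N).
\end{equation}
\end{lemma}

\begin{proof}
Let $U\Supset B$ be as in Definition \ref{d1}, and fix $j$. Choose a sequence $w_i\rightharpoonup u$ as in \eqref{exfun} with $\int_UF(Dw_i)\dx\le\bar{\mathcal F}_0(u;U)+1/(2j)$ for all $i$. We claim that $w_i$ satisfies \eqref{amin} for all large $i$. Otherwise, along a subsequence, there are $\varphi_i\in W^{1,q}_0(B,\R^N)$, extended by zero, with
\[
\int_U[F(Dw_i+D\varphi_i)-f\cdot\varphi_i]\dx\le\bar{\mathcal F}_0(u;U)-\frac1{2j}.
\]
By the lower bound in \eqref{assf}, by \eqref{f} and by Sobolev's inequality, $\{\varphi_i\}$ is bounded in $W^{1,p}_0(B,\R^N)$. We may thus assume $\varphi_i\rightharpoonup\varphi$. Using $w_i+\varphi_i$ in the definition of $\bar{\mathcal F}_0(u+\varphi;U)$, we get $\bar{\mathcal F}(u+\varphi;U)\le\bar{\mathcal F}(u;U)-1/(2j)$. This contradicts minimality and proves the claim.

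By Rellich's theorem we can take $u_j:=w_i|_B$ with $i$ so large that also $\|u_j-u\|_{L^p(B)}<1/j$. The gradients $Du_j$ are bounded in $L^p(B)$ by \eqref{assf}, so $u_j\rightharpoonup u$.
\end{proof}

\section{Caccioppoli inequality}\label{cacsec}

We begin with a variant of the extension lemma of Fonseca and Mal\'y \cite{fm}. What matters in it is the small factor in front of the gradient term, and that the other term involves only an $L^1$ norm. Let $\kappa:=n-(n-1)q/p$, so that $0<\kappa\le1$ by \eqref{pq}.

\begin{lemma}\label{ext}
Let $a\ge0$ and $v_1,v_2\in W^{1,p}(B_1,\R^N)$. There is $s\in(1/2,3/4)$ with the following property. For each $v\in\{v_1,v_2\}$ and $h\in(0,1/8)$ there is a map $T_hv\in W^{1,q}_0(B_1,\R^N)$ that has the same trace as $v$ on $\partial B_s$ and satisfies
\[
\int_{B_1}\mf K(\phi_a(|DT_hv|))\dx\le ch^\kappa\,\mf K\Big(\int_{B_1}\phi_a(|Dv|)\dx\Big)+c_h\,\mf K\big(\phi_a(\|v\|_{L^1(B_1)})\big).
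\]
Here $c\equiv c(n,N,p,q)$, and $c_h$ depends also on $h$.
\end{lemma}

\begin{proof}
Put $g:=\phi_a(|Dv|)$, extended by zero, $G:=\int g\dx$ and $\mf d(x):=\big||x|-s\big|$. Apply the weak type inequality for the one-dimensional maximal function to $r\mapsto\int_{\partial B_r}g\dd\mathcal H^{n-1}$. It gives an absolute constant $c$ such that
\begin{equation}\label{good}
\int_{\{\mf d<t\}}g\dx\le ctG\qquad\text{for all }t>0,
\end{equation}
for every $s$ outside a set of measure less than $1/8$. We can therefore fix $s\in(1/2,3/4)$ for which \eqref{good} holds for both $v_1$ and $v_2$.

On $\{\mf d<1/8\}$ define
\[
\tilde v(x):=\fint_{B_1}v\big(x+\tfrac12\mf d(x)y\big)\dd y .
\]
The maps $x\mapsto x+\frac12\mf d(x)y$ are bi-Lipschitz uniformly in $y\in B_1$, send $\{\mf d<1/8\}$ into $B_1$, and fix $\partial B_s$ pointwise. Hence $\tilde v\in W^{1,p}$, the traces of $\tilde v$ and $v$ on $\partial B_s$ agree, and
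\[
|D\tilde v(x)|\le\frac32\fint_{B_{\mf d(x)/2}(x)}|Dv|\dd y\qquad\text{for a.e. }x .
\]
Let $\eta:=\min\{1,(2-2\mf d/h)_+\}$ and $T_hv:=\eta\tilde v$. On the support of $D\eta$ we have $\mf d\ge h/2$, and so $|\tilde v|\le ch^{-n}\|v\|_{L^1(B_1)}$. Jensen's inequality and \eqref{hom} give
\[
\phi_a(|DT_hv|)\le cg^*+c_h\phi_a(\|v\|_{L^1(B_1)})\quad\text{on }\{\mf d<h\},\qquad g^*(x):=\fint_{B_{\mf d(x)/2}(x)}g\dd y .
\]
For $x$ in the layer $\Sigma_t:=\{t/2\le\mf d<t\}$, $t\le h$, we have $g^*(x)\le ct^{-n}\int_{B_t(x)\cap\{\mf d<2t\}}g\dd y$. By \eqref{good} and Fubini's theorem,
\[
\sup_{\Sigma_t}g^*\le ct^{1-n}G,\qquad\int_{\Sigma_t}g^*\dx\le ctG,\qquad\text{hence}\qquad\int_{\Sigma_t}\mf K(g^*)\dx\le ct^\kappa\mf K(G).
\]
Summing over $t=2^{-i}h$, $i\ge0$, proves the estimate. In particular $DT_hv\in L^q$, and $T_hv$ has compact support in $B_1$.
\end{proof}

\begin{proposition}\label{cac}
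Let $B$ and $\{u_j\}$ be as in Lemma \ref{approx}, and let $B_r\equiv B_r(x_0)\subset B$. Suppose that $|z|\le L$ and $\mf E(u,z;B_r)\le1$, and put $\ell(x):=(u)_{B_r}+z(x-x_0)$. Then, with $c\equiv c(\data,L)$,
\begin{equation}\label{cacc}
\begin{split}
\mf E(u,z;B_{r/2})&\le\limsup_{j\to\infty}\mf E(u_j,z;B_{r/2})\\
&\le\frac14\mf E(u,z;B_r)+c\,\phi_{|z|}\Big(\fint_{B_r}\frac{|u-\ell|}r\dx\Big)+c\,\mf R(z;B_r).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The first inequality is the weak lower semicontinuity of a convex functional. For the second, rescale to $B_r=B_1$, so that the error term in \eqref{amin} is still $o(1)$ as $j\to\infty$. Write $\phi:=\phi_{|z|}$ and $\mf E:=\mf E(u,z;B_1)$. By Poincar\'e's and Jensen's inequalities,
\begin{equation}\label{poi}
\phi\Big(\fint_{B_1}|u-\ell|\dx\Big)\le c\,\mf E\le c .
\end{equation}
For each $j$, apply Lemma \ref{ext} to the pair $u-\ell$, $u_j-u$, and call the resulting radius $s_j$. For $h,\delta\in(0,1/8)$, the map
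\[
w_j:=T_h(u-\ell)+T_\delta(u_j-u)\in W^{1,q}_0(B_1,\R^N)
\]
has the same trace as $u_j-\ell$ on $\partial B_{s_j}$. The sequence $u_j-u$ is bounded in $W^{1,p}$ and tends to zero in $L^1$. Since $\mf K(t)\le ct$ for bounded $t$, Lemma \ref{ext} and \eqref{poi} give
\begin{equation}\label{wj}
\limsup_{j\to\infty}\int_{B_1}\mf K(\phi(|Dw_j|))\dx\le ch^\kappa\mf E+c_h\,\phi\Big(\fint_{B_1}|u-\ell|\dx\Big)+C\delta^\kappa,
\end{equation}
where $C$ depends on the sequence but not on $\delta$.

Define $\psi_j:=u_j-\ell$ in $B_{s_j}$ and $\psi_j:=w_j$ in $B_1\setminus B_{s_j}$. Then $\psi_j\in W^{1,q}_0(B_1,\R^N)$. Test \eqref{amin} with $\varphi=w_j-\psi_j$, which vanishes outside $B_{s_j}$, to obtain
\[
\int_{B_1}F(z+D\psi_j)\dx\le\int_{B_1}F(z+Dw_j)\dx+\int_{B_1}f\cdot(\psi_j-w_j)\dx+o(1).
\]
Subtract $|B_1|F(z)$ from both sides. Use \eqref{sqc} on the left, and $\int_{B_1}Dw_j\dx=0$ together with \eqref{G2} on the right. This gives
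\[
\lambda\int_{B_1}\phi(|D\psi_j|)\dx\le c\int_{B_1}\mf K(\phi(|Dw_j|))\dx+\int_{B_1}f\cdot(\psi_j-w_j)\dx+o(1).
\]
Since $m'<p^*$, H\"older's and Sobolev's inequalities and \eqref{young} show that
\[
\Big|\int_{B_1}f\cdot\psi\dx\Big|\le\frac\lambda2\int_{B_1}\phi(|D\psi|)\dx+c\,\mf R(z;B_1)\qquad\text{for }\psi\in\{\psi_j,w_j\}.
\]
We absorb the term containing $D\psi_j$. As $D\psi_j=Du_j-z$ in $B_{1/2}$, we arrive at
\[
\mf E(u_j,z;B_{1/2})\le c\int_{B_1}\mf K(\phi(|Dw_j|))\dx+c\,\mf R(z;B_1)+o(1).
\]
Now let $j\to\infty$ using \eqref{wj}, then let $\delta\to0$. Finally choose $h\equiv h(\data,L)$ so small that the coefficient of $\mf E$ is at most $1/4$.
\end{proof}

\begin{corollary}\label{corel}
If $B$ is admissible, then
\begin{equation}\label{el}
\int_B\langle\partial F(Du),D\varphi\rangle\dx=\int_Bf\cdot\varphi\dx\qquad\text{for all }\varphi\in C^\infty_c(B,\R^N).
\end{equation}
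\end{corollary}

\begin{proof}
Let $y\in B$ be a Lebesgue point of $Du$ and of $|f|^m$, and take $z=Du(y)$. Then $\mf E(u,z;B_r(y))\to0$ and $\mf R(z;B_r(y))\to0$ as $r\to0$. By \eqref{poi}, the right-hand side of \eqref{cacc} tends to zero. Now \eqref{Lp} and Lemma \ref{conv} imply that $Du_j\to Du$ in $L^1(B)$.

Test \eqref{amin} with $t\varphi$, $0<t<1$. By $\eqref{LH}_1$,
\[
|F(Du_j+tD\varphi)-F(Du_j)|\le c(\varphi)\,t\,(1+|Du_j|^{q-1}),
\]
and the right-hand side is equi-integrable because $q-1<p$. Vitali's theorem gives
\[
\int_B\frac{F(Du+tD\varphi)-F(Du)}t\dx\ge\int_Bf\cdot\varphi\dx .
\]
Let $t\to0$ by dominated convergence, and then replace $\varphi$ by $-\varphi$.
\end{proof}

\section{The singular and nonsingular regimes together}\label{blowsec}

Let $\beta:=\alpha/2$, with $\alpha\equiv\alpha(n,N,p)$ from (R1).

\begin{proposition}\label{decay}
For every $L>0$ there is $\eps\equiv\eps(\data,L)\in(0,1/4)$ with the following property. If $B_r$ is admissible, $|(V_p(Du))_{B_r}|\le L$ and $\mf F(u;B_r)\le\eps$, then there is $\theta\in[\eps,1/4]$ such that the concentric ball $B_{\theta r}$ satisfies
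\begin{equation}\label{onestep}
\mf F(u;B_{\theta r})\le\theta^\beta\mf F(u;B_r)+\frac1\eps\Big(|(V_p(Du))_{B_r}|^{\frac{2-p}p}\,\mf S(B_r)+\mf S(B_r)^{p'/2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the statement fails for $\eps=1/k$, for every $k\ge5$. After rescaling, we obtain minimizers $u_k$, with forcing terms $f_k$, for which $B_1$ is admissible and \eqref{onestep} fails for all $\theta\in[1/k,1/4]$. We write $\mf S_k$ and $\mf R_k$ for the quantities associated with $f_k$.

\smallskip
\emph{Step 1: normalization.} Define $z_k$ by $V_p(z_k)=(V_p(Du_k))_{B_1}$, so that $|z_k|\le L^{2/p}$. Put $E_k:=\mf E(u_k,z_k;B_1)$. By \eqref{EF}, $E_k\approx\mf F(u_k;B_1)^2\to0$. The failure of \eqref{onestep} gives
\begin{equation}\label{fail}
\mf F(u_k;B_\theta)^2>\theta^\alpha\,\mf F(u_k;B_1)^2\qquad\text{for all }\theta\in[1/k,1/4].
\end{equation}
Its failure at $\theta=1/4$, combined with \eqref{scale}, also gives $E_k>0$ and $\mf R_k(z_k;B_1)\le cE_k/k^2$. Define $t_k>0$, $\mu_k$ and $v_k$ by
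\[
\phi_{|z_k|}(t_k)=E_k,\qquad\mu_k:=|z_k|+t_k,\qquad v_k(x):=\frac{u_k(x)-(u_k)_{B_1}-z_kx}{t_k}.
\]
Thus $E_k=\mu_k^{p-2}t_k^2$ and $t_k\to0$. With $g\equiv t_k$ and $\delta$ arbitrary, \eqref{young} shows that
\begin{equation}\label{Sk}
\mf S_k(B_1)\,t_k/E_k\to0 .
\end{equation}
By \eqref{hom}, $|Dv_k|^p\le1+\phi_{|z_k|}(|Du_k-z_k|)/E_k$, so $\fint_{B_1}|Dv_k|^p\dx\le2$. Passing to a subsequence, we may assume that $v_k\to v$ weakly in $W^{1,p}(B_1)$ and strongly in $L^1(B_1)$, and that
\[
\mu_k\to\mu,\qquad z_k/\mu_k\to\bar z,\qquad t_k/\mu_k\to\bar t,\qquad\text{where}\quad|\bar z|+\bar t=1 .
\]

\smallskip
\emph{Step 2: strong convergence.} Fix $y\in B_1$ and $\zeta\in\Mat$, and set $z_k':=z_k+t_k\zeta$. Below, $C$ may depend on $\zeta$, but not on $k$ or on the radius $\rho$. Since $\mu_k/(1+|\zeta|)\le|z_k'|+t_k\le(1+|\zeta|)\mu_k$, \eqref{hom} yields
\begin{equation}\label{norm}
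C^{-1}\min\{s^p,s^2\}\le\phi_{|z_k'|}(t_ks)/E_k\le C\max\{s^p,s^2\}\qquad\text{for all }s\ge0 .
\end{equation}
For $B_\rho(y)\subset B_1$ put
\[
e(\rho):=\limsup_{k\to\infty}\frac{\mf E(u_k,z_k';B_\rho(y))}{E_k},\qquad\omega(\rho):=\fint_{B_\rho(y)}|Dv-\zeta|\dx .
\]
By $\eqref{V}_1$ and the triangle inequality,
\[
\phi_{|z_k'|}(|Du_k-z_k'|)\le c\,\phi_{|z_k|}(|Du_k-z_k|)+c\,\phi_{|z_k|}(t_k|\zeta|),
\]
so $e(\rho)<\infty$. Consequently, for large $k$, Proposition \ref{cac} applies to $u_k$ on $B_\rho(y)$, with the matrix $z_k'$ and the bound $L^{2/p}+1$.

We divide \eqref{cacc} by $E_k$ and let $k\to\infty$ with $\rho$ fixed. The last term disappears. Indeed, $\mf S_k(B_\rho(y))\le\rho^{1-n/m}\mf S_k(B_1)$, $|z_k'|\le C\mu_k$, $\mf S_k(B_1)^{p'}=o(E_k)$, and by \eqref{Sk}
\[
\mu_k^{2-p}\mf S_k(B_1)^2=E_k\big(\mf S_k(B_1)t_k/E_k\big)^2=o(E_k).
\]
In the middle term, $u_k-\ell=t_k[v_k-(v_k)_{B_\rho(y)}-\zeta(x-y)]$. We use \eqref{norm}, the $L^1$ convergence of $v_k$, and Poincar\'e's inequality for the limit. The result is
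\begin{equation}\label{rec}
e(\rho/2)\le\tfrac14e(\rho)+C\big(\omega(\rho)^p+\omega(\rho)^2\big).
\end{equation}
If $y$ is a Lebesgue point of $Dv$ and $\zeta=Dv(y)$, then $\omega(\rho)\to0$, and \eqref{rec} gives $e(2^{-i})\to0$ as $i\to\infty$. By Jensen's inequality and the lower bound in \eqref{norm},
\[
\lim_{i\to\infty}\,\limsup_{k\to\infty}\fint_{B_{2^{-i}}(y)}|Dv_k-Dv(y)|\dx=0 .
\]
Lemma \ref{conv} now shows that $Dv_k\to Dv$ in $L^1(B_1)$.

\smallskip
\emph{Step 3: the limit system.} Let
\[
A_k(\xi):=\frac{t_k}{E_k}\big[\partial F(z_k+t_k\xi)-\partial F(z_k)\big]=\mu_k^{2-p}\int_0^1\partial^2F(z_k+st_k\xi)\,\xi\dd s .
\]
These maps converge locally uniformly to a continuous map $A$, as follows.
\begin{itemize}
\item Suppose $\bar t=0$, so that $|\bar z|=1$. Then $A(\xi)=\mathcal A\xi$ with $\mathcal A:=\lim_k\mu_k^{2-p}\partial^2F(z_k)$. If $\mu>0$, this follows from the continuity of $\partial^2F$ at $\mu\bar z\ne0$. If $\mu=0$, it follows from \eqref{asy}. By $\eqref{LH}_2$, $\mathcal A$ is positive on rank-one matrices.
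\item Suppose $\bar t>0$, so that $\mu=0$. Integrating \eqref{asy} gives $\partial F(w)=\partial F(0)+p|w|^{p-2}w+o(|w|^{p-1})$ as $w\to0$. Hence $A(\xi)=(p/\bar t\,)\big[|\bar z+\bar t\xi|^{p-2}(\bar z+\bar t\xi)-|\bar z|^{p-2}\bar z\big]$.
\end{itemize}
In particular $A_k(Dv_k)\to A(Dv)$ in measure. For $|\xi|\ge1$ and $t_k\le1$, \eqref{G1} gives $|A_k(\xi)|\le c|\xi|^{q-p-1}\phi_{|z_k|}(t_k|\xi|)/E_k$. Therefore
\[
\int_{\{|Dv_k|>R\}}|A_k(Dv_k)|\dx\le cR^{q-p-1}\qquad\text{for all }R\ge1 .
\]
As $q<p+1$, the sequence $A_k(Dv_k)$ is equi-integrable, and so it converges in $L^1(B_1)$. By \eqref{el} and \eqref{Sk},
\[
\int_{B_1}\langle A(Dv),D\varphi\rangle\dx=\lim_{k\to\infty}\frac{t_k}{E_k}\int_{B_1}f_k\cdot\varphi\dx=0\qquad\text{for all }\varphi\in C^\infty_c(B_1,\R^N).
\]
If $\bar t=0$, then (R2) applies to $v$. If $\bar t>0$, then (R1) applies to $\bar zx+\bar tv(x)$. In both cases $Dv\in C^{0,\alpha}_{\loc}(B_1)$.

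\smallskip
\emph{Step 4: conclusion.} Use \eqref{rec} with $y=0$ and $\zeta=Dv(0)$, allowing $C$ to depend on $v$. Now $\omega(\rho)\le C\rho^\alpha$ for $\rho\le1/2$. Since $1/4<2^{-p\alpha}$, iteration gives $e(\theta)\le C\theta^{p\alpha}$ for all $\theta=2^{-i}$, $i\ge2$. On the other hand, \eqref{fail} and \eqref{EF} give $\theta^\alpha\le c\,e(\theta)$. As $p>1$, these two bounds are incompatible for small $\theta$.
\end{proof}

\section{Excess decay and Lebesgue points}\label{sumsec}

Fix $x_0\in\Omega$ and $M>0$, and let $\eps$ be given by Proposition \ref{decay} with $L=M+1$. All balls in this section are centered at $x_0$, and we abbreviate
\[
\mf F(s):=\mf F(u;B_s),\quad V(s):=(V_p(Du))_{B_s},\quad\mf S(s):=\mf S(B_s),\quad\mathbf I(s):=\Pot(x_0,s),\quad\mf N(s):=\mf N(x_0;s).
\]
A radius $s<d_{x_0}$ is \emph{good} if $|V(s)|\le M+1$ and $\mf F(s)\le\eps$. Given $\sigma\in(0,d_{x_0})$, set $r_{-1}:=\sigma$ and $r_0:=\sigma/2$. As long as $r_j$ is good, $j\ge0$, set $r_{j+1}:=\theta_jr_j$, where $\theta_j\in[\eps,1/4]$ is provided by Proposition \ref{decay} on $B_{r_j}$.

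\begin{lemma}\label{sum}
Let $J\ge0$ and suppose that $r_j$ is good for $0\le j<J$. Then, with $c_*\equiv c_*(\data,M)$,
\[
\sum_{j=-1}^J\mf F(r_j)+\sup_{r_J\le s\le\sigma}\big(\mf F(s)+|V(s)-V(\sigma)|\big)\le c_*\mf N(\sigma).
\]
\end{lemma}

\begin{proof}
Call the sum $X$. Since $r_{j+1}\ge\eps r_j$, \eqref{scale} gives
\begin{equation}\label{between}
\mf F(s)+|V(s)-V(r_j)|\le c\,\mf F(r_j)\qquad\text{for }r_{j+1}\le s\le r_j .
\end{equation}
Hence the supremum is at most $cX$, and in particular $|V(r_j)|\le|V(\sigma)|+cX$. For $j\ge0$ the intervals $(r_j,2r_j)$ are disjoint subsets of $(0,\sigma)$, and $\mf S(r_j)\le c\,\mf S(s)$ for $s\in(r_j,2r_j)$. Therefore $\sum_{j\ge0}\mf S(r_j)\le c\,\mathbf I(\sigma)$.

Now sum \eqref{onestep} over $0\le j<J$ and absorb the excess terms, using $\theta_j^\beta\le4^{-\beta}<1$. Since $\mf F(r_0)\le c\,\mf F(\sigma)$ and $p'/2>1$, we obtain
\[
X\le c\,\mf F(\sigma)+c\big(|V(\sigma)|+X\big)^{\frac{2-p}p}\mathbf I(\sigma)+c\,\mathbf I(\sigma)^{p'/2}\le\tfrac12X+c\,\mf N(\sigma).
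\]
The last step is Young's inequality with the conjugate exponents $p/(2-p)$ and $p'/2$. Thus $X\le c\,\mf N(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $\tilde\eps:=\eps/[c_*(2+M^{(2-p)/p})]$, where we may assume $c_*\ge1$. Then \eqref{small} implies $c_*\mf N(\rr)\le\eps$. Apply Lemma \ref{sum} with $\sigma=\rr$. If $r_j$ is good for $0\le j<J$, then every $s\in[r_J,\rr]$ is good, and in particular so is $r_J$. By induction on $J\ge0$,
\begin{equation}\label{allgood}
\text{every radius }s\in(0,\rr]\text{ is good.}
\end{equation}
So Lemma \ref{sum} applies to every $\sigma\in(0,\rr]$ and every $J$. The series $\sum_j\mf F(r_j)$ converges. By \eqref{between}, as $s\to0$ we have $\mf F(s)\to0$ and $V(s)\to V_p(\xi)$ for some $\xi\in\Mat$. Hence $\mf N(s)\to0$, and the lemma gives
\begin{equation}\label{final}
|V_p(\xi)-V(\sigma)|\le c_*\mf N(\sigma),\qquad\mf E(u,\xi;B_\sigma)\approx\fint_{B_\sigma}|V_p(Du)-V_p(\xi)|^2\dx\le c\,\mf N(\sigma)^2 .
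\end{equation}
By \eqref{Lp}, $\fint_{B_\sigma}|Du-\xi|^p\dx\to0$ as $\sigma\to0$. So $x_0$ is a Lebesgue point of $V_p(Du)$ and of $Du$, with $Du(x_0)=\xi$, and \eqref{oscV} holds. With $z:=(Du)_{B_\sigma}$, $\eqref{V}_1$ and Jensen's inequality yield
\[
\phi_{|z|}(|\xi-z|)\le c\,\phi_{|\xi|}(|z-\xi|)\le c\,\mf E(u,\xi;B_\sigma)\le c\,\mf N(\sigma)^2 .
\]
Now \eqref{oscD} follows from \eqref{Lp} with $a=|z|$ and the constant function $g=|\xi-z|$.

It remains to prove the converse. By $\eqref{V}_1$, \eqref{Lp} and $\phi_a(t)\le t^p$, the maps $V_p(Du)$ and $Du$ have the same Lebesgue points. At such a point $\mf F(s)\to0$ and $V(s)$ converges. If moreover $\mathbf I(1)<\infty$, then $\mathbf I(s)\to0$. Thus \eqref{small} holds with $M:=1+\lim_{s\to0}|V(s)|$ for all small $\rr$.
\end{proof}

\section{Borderline gradient continuity}

\subsection{Proof of Theorem \ref{t1}}
By \eqref{unif}, the potential is finite at every point of $\Omega$. By Theorem \ref{t2} and the last paragraph of its proof, the set $\Omega_u$ in the statement is exactly the set of Lebesgue points of $Du$. In particular $|\Omega\setminus\Omega_u|=0$.

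Let $x_0\in\Omega_u$, with corresponding $M$ and $\rr$. For fixed $\sigma$, the quantities $(V_p(Du))_{B_\sigma(x)}$ and $\mf F(u;B_\sigma(x))$ are continuous in $x$ near $x_0$. So is $\Pot(x,\sigma)$, which by \eqref{unif} is the locally uniform limit, as $\delta\to0$, of the continuous functions $\int_\delta^\sigma\mf S(B_s(x))\dd s/s$. Hence \eqref{small} and $\rr<d_x$ hold, with the same $M$ and $\rr$, for all $x$ in a neighborhood $W$ of $x_0$. Theorem \ref{t2} gives $W\subset\Omega_u$, so $\Omega_u$ is open. Applying \eqref{oscV} at $x$ and at $x_0$, we get
\[
\limsup_{x\to x_0}|V_p(Du(x))-V_p(Du(x_0))|\le2c\,\mf N(x_0;\sigma)\qquad\text{for all }\sigma\in(0,\rr].
\]
The right-hand side tends to zero as $\sigma\to0$. So $V_p(Du)$ is continuous at $x_0$. The same holds for $Du$, because $V_p^{-1}(w)=|w|^{(2-p)/p}w$ is locally Lipschitz. \qed

\subsection{Function space criteria and proof of Theorem \ref{t3}}
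Recall that $f\in L(n,1)$ means $\int_0^\infty|\{|f|>t\}|^{1/n}\dd t<\infty$. Since $m<n$, the potential of the characteristic function of a set $A$ is at most
\[
\int_0^\rr\min\big\{1,(|A|/|B_s|)^{1/m}\big\}\dd s\le\min\{\rr,c|A|^{1/n}\}.
\]
Write $|f|=\int_0^\infty\mathbf 1_{\{|f|>t\}}\dd t$ and use Minkowski's integral inequality to get
\[
\sup_x\Pot(x,\rr)\le\int_0^\infty\min\big\{\rr,c|\{|f|>t\}|^{1/n}\big\}\dd t .
\]
If $f\in L(n,1)$, this tends to zero as $\rr\to0$ by dominated convergence, which proves \eqref{unif}.

Now let $f\in L^d$ with $d>n$. H\"older's inequality gives $\mf S(B_s(x))\le Cs^{1-n/d}$, so \eqref{unif} holds again. Put $\tilde\alpha:=\min\{\beta/2,1-n/d\}$, and take $W$, $M$ and $\rr$ as in the previous proof. For $x\in W$, let $\{r_j\}$ be the radii of Section \ref{sumsec} with center $x$ and $\sigma=\rr$. They are all good by \eqref{allgood}. By \eqref{onestep}, the numbers $y_j:=r_j^{-\tilde\alpha}\mf F(u;B_{r_j}(x))$ satisfy
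\[
y_0\le(\rr/2)^{-\tilde\alpha},\qquad y_{j+1}\le4^{-\beta/2}y_j+C,
\]
with $C$ independent of $x$ and $j$. They are therefore uniformly bounded, and \eqref{between} gives $\mf F(u;B_s(x))\le Cs^{\tilde\alpha}$ for all $x\in W$ and $s\le\rr$. By Campanato's characterization of H\"older spaces \cite[Chapter 2]{giu}, $V_p(Du)\in C^{0,\tilde\alpha}_{\loc}(W)$. The same follows for $Du$, since $V_p^{-1}$ is locally Lipschitz. \qed

\end{document}
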